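\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\bD{\mathbb D}
\newcommand\bL{\mathbb L}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\fh{\mathfrak h}
\newcommand\oX{\overline X}
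\newcommand\oM{\overline M}
\newcommand\ocX{\overline{\mathcal X}}
\newcommand\ocM{\overline{\mathcal M}}
\newcommand\tG{\widetilde\Gamma}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Def{Def}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Proj{Proj}

\title{On lattice-polarized $K$-trivial varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Alexeev--Engel theory of small cones from K3 surfaces to
$K$-trivial varieties of any dimension. The small cones are locally
finite, and the normalized moduli stack is separated, of finite type and
independent of the cone. An example shows that the normalization is
necessary. At the ample model of a quasipolarized manifold, the stack has
a smooth chart which is a quotient by a Weyl group. For primitive
symplectic varieties no normalization is needed, and we describe the
polarized and quasipolarized stacks in terms of periods.
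\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli theory of K3 surfaces polarized by a lattice $\Lambda$ was
developed by Dolgachev \cite{Dol}. Alexeev and Engel \cite{AE} found that
it requires one more datum, a \emph{small cone} in $\Lambda_\R$. They
proved that the universal family depends on this cone and that the moduli
stack does not. They also identified the stack of polarized ADE surfaces
with a quotient $[\bD_\Lambda:_W\Gamma]$ of the period domain, in which
the Weyl groups are removed from the stabilizers
\cite[Thms.~4.7, 4.22, 5.5]{AE}. They expected such a theory to exist for
$K$-trivial varieties, and in particular for primitive symplectic
varieties. We construct it here.

We define small cones for $K$-trivial varieties with canonical
singularities in any dimension (Definition~\ref{def:small}). The main
result, Theorem~\ref{thm:main}, applies to any irreducible component of
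moduli whose general member is terminal. It says that the small cones are
locally finite, and that the normalized stack is separated, of finite type
and canonically independent of the cone. No Torelli theorem is available
in this generality, and we use the minimal model program instead. One
would like the same statement without normalization. That statement is
false, even when the general member is smooth (Example~\ref{ex:gross}).

The Weyl groups persist in all dimensions. If a quasipolarized $K$-trivial
manifold deforms to a polarized one, then the normalized stack has, at its
ample model, a smooth chart which is the quotient of the Kuranishi space
by a Weyl group (Theorem~\ref{thm:weyl}).

For primitive symplectic varieties, with any singularities and any $b_2$,
the stack is smooth before normalization and has the form
$[\bD_\Lambda:_W\tG]$ (Theorem~\ref{thm:symp}). The quasipolarized stack
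is independent of the cone as well. The fibers of its period map are the
sets of chambers of hyperplane arrangements, which need not be Weyl group
torsors (Theorem~\ref{thm:qpol}).

The closest earlier work is as follows. K3 moduli over $\Z$ are treated in
\cite{BBV}, and smooth lattice-polarized hyperk\"ahler manifolds in
\cite{Cam,Jou}. Flops of terminal threefolds exist in families by
\cite{KM92}, and the minimal model program is run on locally stable
families of pairs in \cite{KX,MZ}. In contrast to the latter,
Proposition~\ref{prop:flat} is not given a boundary which is flat over the
base. Weyl groups acting on Kuranishi spaces were studied in
\cite{Sze,Mar10} for Calabi--Yau threefolds, following \cite{Wil}, and in
\cite{Mar10,LMP} for symplectic varieties. We borrow from these papers the
construction of the action by flops. For hyperk\"ahler manifolds, and for
singular symplectic varieties with $b_2\ge5$, the description of the
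coarse space is essentially the global Torelli theorem of Verbitsky,
Markman and Bakker--Lehn, see \cite{Mar11,BL}. We do not use that theorem,
and instead adapt the filling arguments of \cite{Wang,KLSV}. The
hyperplanes of Section~\ref{sec:qpol} are the walls of \cite{AV,Mon,LMP}
and are compact analogues of the arrangements of \cite{Nam15}.

The ground field is $\C$.

\section{Terminal vs canonical $K$-trivial varieties}

\begin{definition}
A \emph{$K$-trivial variety} is a normal projective variety $X$ with
canonical singularities and $K_X\sim0$. A \emph{family} of them is a flat
proper morphism $f\colon\cX\to S$ with $K$-trivial geometric fibers.
\end{definition}

The singularities are rational and Gorenstein. So by \cite{DJ,Elk}, the
sheaves $R^if_*\cO_\cX$ are locally free and commute with base change,
$K_{\cX/S}$ is trivial locally on $S$, and $K$-triviality is open in flat
projective families. If $S$ is smooth, then $\cX$ is canonical.

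A \emph{terminalization} of $X$ is a projective crepant birational
morphism $M\to X$ with $M$ terminal and $\Q$-factorial. It exists by
\cite[Cor.~1.4.3]{BCHM}. A birational map from $M$ to a $K$-trivial
variety extracts no divisors, so it is the ample model of the pullback of
an ample class. Since $N^1(M)_\Q$ is countable,
\begin{equation}\label{eq:count}
\text{$M$ has only countably many birational maps to $K$-trivial varieties,}
\end{equation}
up to isomorphism of the target.

Let $\cX\to S$ be a projective family with $S$ smooth. Locally on $S$, any
class which is big on the generic fiber is a positive multiple of
$K_\cX+\Delta$ for a klt pair $(\cX,\Delta)$. So
\cite[Cors.~1.1.5, 1.4.2]{BCHM} give the following.

\smallskip
(M1) A big class has an \emph{ample model} over $S$, which depends only on
its numerical class. For a line bundle $L$ it is
$\Proj_S\bigoplus_d f_*L^d$. Locally on $S$, it is joined to $\cX$ by a
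finite chain of projective crepant birational morphisms, going in either
direction.

(M2) A rational polytope of big classes has a finite subdivision into
relatively open rational polytopes on which the ample model is constant.
The model of each piece maps to the models of its faces.

\begin{lemma}\label{lem:crepant}
Let $S$ be smooth and let $\pi\colon\cY\to\cZ$ be a projective birational
morphism of normal varieties over $S$, with $K_\cZ$ Cartier and
$K_\cY=\pi^*K_\cZ$. If one of $\cY,\cZ$ is flat over $S$ with canonical
fibers, then so is the other, and $\pi$ is birational and crepant on
fibers. The same holds for projective morphisms of analytic spaces.
\end{lemma}

\begin{proof}
We use induction on $\dim S$, the case of a point being clear. Let $H$ be
a smooth divisor through a given point of $S$, with pullbacks $H_\cY$ and
$H_\cZ$. The pairs $(\cY,H_\cY)$ and $(\cZ,H_\cZ)$ have the same
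discrepancies. On the flat side, the pullback of $H$ is canonical, so the
pair is plt near it by \cite[Thm.~5.50]{KM98}.

No component of $H_\cY$ is exceptional. If $\cZ$ is the flat side, this is
because such a component would have discrepancy $\le-1$. If $\cY$ is the
flat side, then $H_\cY$ is normal and $\pi$ has connected fibers, so each
component of $H_\cY$ maps onto a connected component of the divisor
$H_\cZ$.

Hence both pairs are plt, and both divisors are reduced and normal
\cite[Prop.~5.51]{KM98}. By adjunction, $H_\cY\to H_\cZ$ satisfies the
hypotheses over $H$. We conclude by induction and the local criterion for
flatness. The quoted results rest on relative Kawamata--Viehweg vanishing,
which also holds analytically.
\end{proof}

The moduli stacks below may be singular, so we need to go beyond smooth
bases.

\begin{proposition}\label{prop:flat}
Let $f\colon\cX\to S$ be a projective family of $K$-trivial varieties over
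a normal variety, and let $L$ be a line bundle which is big on the generic
fiber. Then the ample model $\cY$ of $L$ exists and is a family of
$K$-trivial varieties. The map $\cX\dashrightarrow\cY$ is an isomorphism
near the generic point of every fiber. The formation of $\cY$ commutes
with smooth base change and with pullback to a resolution of $S$.
\end{proposition}

\begin{proof}
Compatibility with smooth base change is clear. Suppose first that $S$ is
smooth. By Lemma~\ref{lem:crepant}, the members of the chain in (M1) are
families of $K$-trivial varieties, and its morphisms are birational on
fibers. A birational morphism of normal projective varieties is an
isomorphism over the points of codimension $\le1$. By Zariski's main
theorem, the morphisms of total spaces are isomorphisms over neighborhoods
of these points of the fibers. This proves the first two assertions for
smooth $S$.

For $m$ sufficiently divisible, $V_d:=f_*L^{md}$ is the direct image of
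$A^d$ for a relatively ample line bundle $A$ on $\cY$, and $A=L^m$
wherever the chain consists of isomorphisms. By Kodaira vanishing, $V_d$
is locally free with fibers $H^0(Y_s,A^d)$. So the restriction map
\begin{equation}\label{eq:res}
V_d\otimes\C(s)\to H^0(X_s,L^{md})
\end{equation}
is injective. We claim that its image lies in a countable set of subspaces
which depends only on $X_s$ and $L^{md}|_{X_s}$.

Let $\nu\colon M\to X_s$ be a terminalization and
$\varphi\colon M\dashrightarrow Y_s$ the induced map. The identification
of $A$ with $L^m$ gives $d\varphi^*A=md\,\nu^*L-F$ for an integral divisor
$F$, and the image of \eqref{eq:res} is $H^0(M,md\,\nu^*L-F)$. If a prime
divisor of $M$ survives on the fiber of every member of the chain, then
the chain consists of isomorphisms near its generic point, so it does not
occur in $F$. By \eqref{eq:count}, only countably many prime divisors can
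occur. The claim follows.

Now let $S$ be normal, let $\rho\colon\widetilde S\to S$ be a resolution,
and let $\widetilde V_d$ be the bundles just constructed on
$\widetilde S$. Fix $d$. Locally on $S$, choose a line bundle $B$ on $\cX$
such that $L^{md}\otimes B$ has no higher cohomology on the fibers,
together with a section of $B$ which is nonzero on each fiber. Put
$E=f_*(L^{md}\otimes B)$. By \eqref{eq:res}, $\widetilde V_d$ is a
subbundle of $\rho^*E$. It defines a morphism from $\widetilde S$ to a
Grassmann bundle of $E$.

By the claim, each fiber of $\rho$ has countable image under this
morphism. The fibers are connected, so they are contracted, and the
morphism descends to $S$. Thus $\widetilde V_d$ is the pullback of a
vector bundle. That bundle is $\rho_*\widetilde V_d$, which equals
$V_d=f_*L^{md}$ because $f$ is flat and $\rho_*\cO_{\widetilde S}=\cO_S$.

Choose $m$ so that $\bigoplus\widetilde V_d$ is generated in degree one.
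Then so is $\bigoplus V_d$, and $\cY=\Proj_S\bigoplus V_d$ is flat and
pulls back to the ample model over $\widetilde S$. The map
$\cX\dashrightarrow\cY$ is given by $f^*V_1\to L^m$. As one sees after
pullback, it is defined and quasi-finite near the generic point of each
fiber. So it is an open embedding there.
\end{proof}

It follows that (M2) and the numerical invariance in (M1) hold over a
normal base. Indeed, suppose that the birational map between two ample
models becomes a morphism over $\widetilde S$. It induces the same map of
fibers over all points of $\rho^{-1}(s)$, so it descends to a morphism
over $S$. By (M2), Proposition~\ref{prop:flat} also holds for real
classes.

\begin{definition}
A real class on a $K$-trivial variety is \emph{strictly movable} if it is
big and the map to its ample model is \emph{small}, i.e.~an isomorphism in
codimension one.
\end{definition}

Equivalently, its augmented base locus has codimension $\ge2$, see
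\cite{BCL}. So these classes form an open convex cone.

\begin{lemma}\label{lem:deform}
Let $\cX\to S$ be a projective family with $S$ smooth, and let $D$ be a
real combination of line bundles on $\cX$. Suppose that a geometric fiber
$X_s$ is terminal and that $D|_{X_s}$ is strictly movable. Then $D$ is
strictly movable on the generic fiber. The map to its ample model $\cY$ is
an isomorphism near the codimension one points of $X_s$ and $Y_s$, and
$Y_s$ is the ample model of $D|_{X_s}$.
\end{lemma}

\begin{proof}
Join a relatively ample class $D_0$ to $D_1=D$ by a segment $D_t$. Each
$D_t|_{X_s}$ is strictly movable. Suppose that $D_t$ is big on the generic
fiber. By (M2), $[0,t]$ splits into finitely many points and open
intervals with constant ample model. We prove the last assertion for these
models in order.

Suppose that it holds on an interval, with right endpoint $u$. On the
fiber over $s$, the morphism to the model at $u$ is the contraction
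defined by $D_u$. It is small since $D_u|_{X_s}$ is strictly movable.
Suppose next that it holds at a point $u$. Then the fiber of this model is
terminal, so the crepant morphism to it from the fiber of the next model
is small. In both cases, Zariski's main theorem gives the assertion for
the next model.

By flatness, $D_t$ therefore has the same volume on $X_s$ and on the
generic fiber. The first volume has a positive lower bound on $[0,1]$. By
continuity of the second, $D_t$ is big on the generic fiber for all
$t\in[0,1]$. Finally, the loci where $\cX\dashrightarrow\cY$ and its
inverse are not isomorphisms have codimension $\ge2$ over $s$, hence also
over the generic point.
\end{proof}

\section{Polarized moduli}

Let $\Lambda$ be a free abelian group of rank $r$. As in \cite{AE}, we
call $h\in\Lambda_\R$ \emph{very irrational} if it lies in no proper
rational subspace.

\begin{definition}
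Let $h\in\Lambda_\R$, let $X$ be $K$-trivial, and let
$j\colon\Lambda\to N^1(X)_\Q$ be an injective homomorphism. The pair
$(X,j)$ is \emph{$(\Lambda,h)$-polarized} if $j(h)$ is ample. It is
\emph{$(\Lambda,h)$-quasipolarized} if $X$ is $\Q$-factorial and terminal
and $j(h)$ is big and nef. In a family, $j$ takes values in the sections
of the \'etale sheaf $(\Pic_{\cX/S}/\Pic^\tau_{\cX/S})\otimes\Q$. We write
$\cK_{\Lambda,h}$ for the stack of $(\Lambda,h)$-polarized families.
\end{definition}

We use rational coefficients because a flop can change the Cartier index
of a divisor.

\begin{lemma}\label{lem:stack}
The stack $\cK_{\Lambda,h}$ is algebraic, separated and locally of finite
type. It is Deligne--Mumford where $h^1(\cO_X)=0$.
\end{lemma}

\begin{proof}
By the exponential sequence and base change for $R^if_*\cO_\cX$, the
obstruction to deforming a line bundle depends linearly on its rational
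Chern class. So $\Pic^\tau$ is smooth, and multiplication by $m$ is an
open embedding of $\Pic/\Pic^\tau$ into itself. Thus $\cK_{\Lambda,h}$ is
the union over $m$ of the open substacks on which $mj$ is integral. Each
of them is the quotient, by the smooth group $(\Pic^\tau)^r$, of the usual
stack of varieties with $r$ line bundles of which a given combination is
ample. So it is algebraic and locally of finite type.

Isomorphisms preserving an ample class form a scheme of finite type. Take
two families over a pointed smooth curve and an isomorphism between them
over the punctured curve. By inversion of adjunction, each special fiber
is the only divisor of discrepancy $-1$ for its pair $(\cX,X_0)$. The
relative volume forms agree up to a power of a local parameter, and this
power is zero since both pairs have minimal discrepancy $-1$. So the
birational map between the total spaces is small. It preserves an ample
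class, so it is an isomorphism.

Finally, $X$ is not uniruled, so $\Aut^0(X)$ is an abelian variety, of
dimension at most $h^1(\cO_X)$.
\end{proof}

Fix an irreducible component of some $\cK_{\Lambda,h_0}$ whose geometric
generic member $(X_\eta,j)$ is terminal. Put
\[
\cC_\Lambda:=\{h\in\Lambda_\R: j(h)\text{ is strictly movable on }X_\eta\}.
\]
Let $h\in\cC_\Lambda$ be very irrational. By (M2), the ample model
$X_\eta^h$ is constant near $h$. So all of $j(\Lambda)$ is $\Q$-Cartier on
it, and $(X^h_\eta,j)$ is a point of $\cK_{\Lambda,h}$.

\begin{definition}\label{def:small}
Let $\cZ_{\Lambda,h}\subset\cK_{\Lambda,h}$ be the reduced closure of this
point and $\cF_{\Lambda,h}$ its normalization. The \emph{small cone} of
$h$ is the set of $h'\in\Lambda_\R$ such that $j(h')$ is ample on every
member of $\cF_{\Lambda,h}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $h,h'\in\cC_\Lambda$ be very irrational.
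\begin{enumerate}
\item Passing to ample models gives isomorphisms
$\cF_{\Lambda,h}\to\cF_{\Lambda,h'}$, compatible with composition.
Corresponding members are birational. We write $\cF_\Lambda$ for this
stack.
\item For any $l\in\Lambda_\R$ which is big on $X_\eta$, the ample model
of $l$ is a flat family of $K$-trivial varieties over $\cF_\Lambda$,
independent of $h$.
\item $\cZ_{\Lambda,h}$ is an irreducible component of $\cK_{\Lambda,h}$.
\item $\cF_\Lambda$ is separated and of finite type.
\item The small cones are disjoint open convex cones. They are locally
finite and locally rational polyhedral in $\cC_\Lambda$, and their
closures cover it. The universal families $(\cX,j)$ for $h$ and $h'$ are
isomorphic over $\cF_\Lambda$ exactly when $h$ and $h'$ have the same
small cone.
\end{enumerate}
\end{theorem}

\begin{proof}
(1), (2) Cover $\cF_{\Lambda,h}$ by smooth charts $S$ of finite type, on
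which a multiple of $j$ is given by line bundles. The charts are normal,
so Proposition~\ref{prop:flat} applies. The resulting ample models depend
only on numerical classes and commute with smooth base change, so they
glue.

The map to the model of $h'$ is small on the generic fiber and an
isomorphism at the generic point of every fiber. Hence it is small. By
(M2), on each chart this model is constant near $h'$, so the transform of
$j(\Lambda)$ is $\Q$-Cartier. We get a morphism
$\cF_{\Lambda,h}\to\cK_{\Lambda,h'}$ sending the generic point to that of
$\cZ_{\Lambda,h'}$. It lifts uniquely to the normalization. Small
modifications do not change ample models. So these morphisms are
compatible with composition, and in particular are isomorphisms. For the
same reason, the family in (2) is independent of $h$.

(3) Let $\cZ$ be an irreducible component containing $\cZ_{\Lambda,h}$.
Let $S$ be a resolution of an irreducible chart of $\cZ$, with a geometric
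fiber $X_\eta^h$. This fiber is terminal, being a small modification of
$X_\eta$. Choose a very irrational $h_1$ which is ample on $X_\eta$. By
Lemma~\ref{lem:deform}, the model of $h_1$ over $S$ is a small
modification with a fiber $(X_\eta,j)$. That point has no proper
generization in moduli, so the generic fiber is $(X_\eta,j)$ too. Taking
the model of $h$ again, we see that $\cZ$ and $\cZ_{\Lambda,h}$ have the
same generic point.

(4) By Lemma~\ref{lem:stack}, only quasicompactness remains. Choose
$l\in\Lambda$ represented by an ample line bundle on $X_\eta$, and let
$\cN\subset\cK_{\Z l,l}$ be the closure of $(X_\eta,j(l))$.

We claim that on any member $X_0$ of $\cN$, the class $l$ is represented
by an integral $\Q$-Cartier Weil divisor. Put $X_0$ in a family over a
smooth curve whose general point lies in the open substack where $l$ is
integral. The group $\Pic^0$ is divisible. So after a finite base change,
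some multiple $kl$ is represented by a line bundle which is a $k$-th power
on the generic fiber. Extend the root to a Weil divisor $D$. Since $X_0$
is an irreducible principal divisor, $kD$ is Cartier near $X_0$ and
represents $kl$. The total space is smooth along the smooth locus of
$X_0$, so $D$ restricts to the required divisor.

Klt Calabi--Yau varieties of fixed dimension with an ample integral
divisor of fixed volume are bounded \cite[Cor.~1.6]{Bir}. In a bounded
family of klt varieties, the indices of $\Q$-Cartier Weil divisors are
bounded \cite[Thm.~1.2]{HJ}. So a fixed multiple of $l$ is Cartier on all
members of $\cN$, and a further fixed multiple is very ample \cite{Kol}.
Hence $\cN$ is of finite type.

By (2) there is a morphism $\cF_{\Lambda,h}\to\cN$. It replaces each
member by a birational model, so it is injective on automorphism groups.
Let $T\to\cN$ be an atlas of finite type. Then
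$T'=\cF_{\Lambda,h}\times_\cN T$ is a normal algebraic space, separated
and locally of finite type over $T$. Its fibers are countable by
\eqref{eq:count}, so it is locally quasi-finite over $T$. It has finitely
many components, since it contains a dense quasicompact open subset,
namely the preimage of one in $\cF_{\Lambda,h}$. By Zariski's main
theorem, each component is open in the normalization, in its function
field, of the closure of its image in $T$. So $T'$ is quasicompact.

(5) Ampleness is open, so by (4) a small cone is open. It is convex, and
it consists of the classes whose ample model over $\cF_\Lambda$ is the
given universal family. Hence two small cones which meet are equal, and
the last assertion holds. Now apply (M2) on a finite atlas to a
full-dimensional rational polytope in $\cC_\Lambda$. Each full-dimensional
piece contains a very irrational vector, so it lies in a small cone. There
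are finitely many such pieces and their union is dense. The remaining
assertions follow.
\end{proof}

\begin{remark}
For K3 surfaces and a primitive embedding $j$, the cone $\cC_\Lambda$ is a
Weyl chamber of $\Lambda$. By \cite[Props.~4.17, 4.18]{AE}, our small
cones are those of \cite{AE} inside this chamber. The other chambers are
reached by composing $j$ with reflections and a sign.
\end{remark}

\begin{example}\label{ex:gross}
We show that the isomorphism $\cF_{\Lambda,h}\to\cF_{\Lambda,h'}$ need not
descend to a morphism $\cZ_{\Lambda,h}\to\cZ_{\Lambda,h'}$. We start from
two families of Gross. Let
\[
P_1=\bP_{\bP^1}(\cO^{\oplus4}),\qquad
P_2=\bP_{\bP^1}(\cO(-1)\oplus\cO^{\oplus2}\oplus\cO(1)),
\]
with tautological class $H$ and fiber class $F$. Let $C\subset P_2$ be the
section with $H\cdot C=-1$. General anticanonical divisors
$X_i\in|4H+2F|$ on $P_i$ are smooth. A general anticanonical divisor
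$Y\subset P_2$ which is singular along $C$ is $K$-trivial, and it is a
limit both of the $X_1$ and of the $X_2$, compatibly with $H$ and $F$
\cite[Lem.~1.1 and proof of Thm.~2.2]{Gro}.

Put $\Lambda=\Z H\oplus\Z F$, $h=H+(1+\epsilon)F$ and
$h'=H+(1-\epsilon)F$, with $\epsilon>0$ small and irrational. Then $h$ is
ample on $X_1$, $X_2$, $Y$, and $h'$ is ample on $X_1$. On $P_2$, the nef
class $H+F$ contracts only $C$. This curve lies on $X_2$. Its normal
bundle there is the kernel of a surjection
$\cO(-1)^{\oplus2}\oplus\cO(-2)\to\cO(-2)$, so it is $\cO(-1)^{\oplus2}$.
Hence the model of $h'$ on $X_2$ is the Atiyah flop of $C$. On the flop,
$H^3=2-(H\cdot C)^3=3$, whereas $H^3=2$ on $X_1$.

Let $Y_i$ be the limit of the models of $h'$ along a smoothing of $Y$ to
$X_i$. It exists and is birational to $Y$ by Proposition~\ref{prop:flat}.
We have $H^3=2$ on $Y_1$ and $H^3=3$ on $Y_2$.

Now embed $\Lambda$ diagonally in $N^1(X_1\times X_2)$, and let
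$\cZ_{\Lambda,h}$ be a component containing these products. By
Lemma~\ref{lem:deform}, $h'\in\cC_\Lambda$. The divisors $Y$ move in a
linear system of dimension $104$, while $\dim\Aut P_2=19$, and $(Y,j)$
determines its embedding up to $\Aut P_2$. So by \eqref{eq:count} we can
choose two of them, $Y$ and $Y'$, which are not birational. The product
$Y\times Y'$ has two smoothings in $\cZ_{\Lambda,h}$, according to which
factor is deformed to $X_1$. The models of $h'$ along them have the limits
\[
Y_1\times Y_2'\qquad\text{and}\qquad Y_2\times Y_1'.
\]

These are different points of $\cZ_{\Lambda,h'}$. Indeed, the four factors
are $K$-trivial threefolds with $h^1(\cO)=0$. So none of them is itself a
product, and every line bundle on either sixfold is an exterior product.
An isomorphism of the sixfolds therefore matches the factors. If it
respects $j$, then it matches $Y_1$ with $Y_1'$, by the values of $H^3$.
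But these two varieties are not birational.
\end{example}

\section{Analytic moduli}\label{sec:analytic}

From now on, $h$ is very irrational. Let $(X,j)$ be quasipolarized and let
$\pi\colon X\to\oX$ be the ample model of $j(h)$. A contracted curve is
orthogonal to $j(h)$, hence to $j(\Lambda)$. So $j$ descends to $\oX$.

Choose line bundles $L_1,\dots,L_r$ on $\oX$ representing a multiple of a
basis of $\Lambda$. Let $\Def(X,j)$ and $\Def(\oX,j)$ be the Kuranishi
spaces of $X$ and $\oX$ together with these bundles. Only finitely many
automorphisms preserve the $L_i$, so both are universal. The second is a
smooth chart of $\cK_{\Lambda,h}$, \'etale if $h^1(\cO_X)=0$. By
\cite[Prop.~11.4]{KM92}, $\pi$ deforms and induces a map
\[
p\colon\Def(X,j)\to\Def(\oX,j).
\]
We write $\pi\colon\cX\to\ocX$ for the contraction over $\Def(X,j)$.

Since $R^i\pi_*\cO_\cX=0$ for $i>0$, we have
$R^1\pi_*\cO_\cX^*=R^2\pi_*\Z$. So a line bundle on $X$ has a unique
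\emph{local extension} to the germ of $\cX$ along each fiber of
$X\to\oX$. Local extensions of ample bundles are $\pi$-ample.

In the rest of this section $X$ is smooth. By \cite[Cor.~1.14]{Rei80},
there is a Zariski open set $U\subset\oX$, with complement of codimension
$\ge3$, over which $\pi$ is locally the product of a polydisc with the
minimal resolution of a smooth or ADE surface germ. For
$b\in B:=\operatorname{Sing}U$, let $\fh_b$ be the second complex
cohomology of this resolution, and $W_b$ its Weyl group.

\begin{definition}
The \emph{Weyl group} $W$ of $\oX$ is the group of global sections of the
local system $(W_b)_{b\in B}$.
\end{definition}

The monodromy acts by diagram automorphisms. Its orbits on the simple
roots correspond to the exceptional prime divisors $E$ over $U$. By
\cite{Ste}, $W$ is the product of the Weyl groups of the folded diagrams.
It is generated by the involutions $w_E$, where $w_E$ is the longest
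element of the group generated by the reflections in the simple roots
lying in $E$.

\begin{theorem}\label{thm:weyl}
Let $(X,j)$ be a smooth quasipolarized $K$-trivial variety which has
arbitrarily small polarized deformations. Then $\Def(X,j)$ is smooth, and
$W$ acts on it faithfully as a group generated by reflections. The map $p$
is finite, its image is an irreducible component of $\Def(\oX,j)$, and the
normalization of this component is the smooth germ $\Def(X,j)/W$.
\end{theorem}

Thus $\cF_\Lambda$ is smooth at the corresponding point. If
$h^1(\cO_X)=0$, it has the chart $[\Def(X,j)/W:G]$, where
$G\subset\Aut(\oX,j)$ is the stabilizer of the component. These are the
charts of \cite[Def.~5.3]{AE}.

\begin{proof}
Put $S=\Def(X,j)$ and $n=\dim X$. For smoothness we use a device from
\cite{IM}. The fiber product of the bundles $\bP(\cO\oplus\pi^*L_i)$ over
$X$, with its toric boundary, is a normal crossing pair with trivial log
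canonical class. The derived pushforward of its logarithmic tangent bundle
is the Atiyah algebra of the bundles $\pi^*L_i$. So it has the same
deformations as $X$ with these bundles, and they are unobstructed by
\cite{KKP,Iac}.

Let $\Sigma\subsetneq S$ be the analytic set over which $\pi_s$ is not an
isomorphism. Outside $\Sigma$, the map $p$ is a local isomorphism, by
openness of versality. The morphism $\cX\to\ocX$ is small.

\smallskip
\emph{Step 1: the complement of $V=\pi^{-1}(U)$ in $X$ has codimension
$\ge2$.} Restrict to a disc in $S$ which meets $\Sigma$ only at $0$.
Nearby cycles commute with proper pushforward, so $R\pi_*\Q_X[n]$ is the
complex of nearby cycles of a smoothing of $\oX$. Hence it is perverse,
and $R^{2k}\pi_*\Q_X$ has support of dimension $\le n-2k$. An exceptional
divisor with general fiber of dimension $k$ gives $n-1-k\le n-2k$. So
$k=1$, and the divisor meets $V$.

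\smallskip
\emph{Step 2: local periods.} Near $b\in B$, extend coordinates on a
polydisc $Q\subset B$ to the universal deformation of $\oX$. It becomes a
deformation of an ADE germ over $Q\times\Def(\oX,j)$, induced by a map to
the semiuniversal base $\fh_b/W_b$. By \cite{Bri,Art}, simultaneous
resolutions correspond to lifts of this map to $\fh_b$. Replacing a lift
$\psi$ by $w\psi$ transforms the classes of line bundles by $w$, see
\cite[\S\S7--8]{Rei83}. So $\cX$ defines germs
\[
\psi_b\colon Q\times S\to\fh_b,\qquad \psi_b|_{Q\times0}=0.
\]
If a root vanishes on $\psi_b(u,s)$, then $s\in\Sigma$. By an \emph{arc}
we mean a germ of a map $(\C,0)\to(S,0)$. We claim:
\begin{itemize}
\item[$(*)$] two arcs with the same compositions with $p$ and with all the
$\psi_b$ are equal.
\end{itemize}

Indeed, the two pullbacks of $\cX$ are smooth modifications of one space,
and they are isomorphic near $V$. By Step~1, they are isomorphic in
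codimension one. Take a local extension, on the first, of an ample bundle
on $X$. Its transform on the second restricts to the same bundle on $V$,
hence on $X$. So it is relatively ample on both, and the modifications are
isomorphic. Universality gives $(*)$.

Comparing an arc in $p^{-1}(0)$ with the constant arc, we see that $p$ is
finite. Since $p$ is a local isomorphism outside $\Sigma$, its image is an
irreducible component.

\smallskip
\emph{Step 3: the action.} Let $w\in W$ and let $a$ be an ample class on
$X$, with images $a_b\in\fh_b$. The difference $w^{-1}a_b-a_b$ is a
monodromy invariant rational combination of simple roots. So there is an
exceptional $\Q$-divisor $D$ such that $a+D$ has image $w^{-1}a_b$ for all
$b$. The local extensions of a multiple of $a+D$ have ample models over
$\ocX$, by finite generation of klt adjoint rings for projective morphisms
of analytic spaces \cite{DHP,Fuj}. These models glue to a small
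modification $\cX^w\to\ocX$. Near $b$, it is the simultaneous resolution
given by $w\psi_b$, on which our class becomes the ample class $a_b$.

By Lemma~\ref{lem:crepant}, $\cX^w$ is flat over $S$ and its central fiber
$X^w$ is a normal crepant modification of $\oX$. So every divisor of $X^w$
appears on $X$. Since $X^w=X$ over $U$, Step~1 shows that
$X\dashrightarrow X^w$ is small. Locally over $\oX$, the ample class on
$X^w$ differs from the transform of $a$ by an exceptional divisor. This
divisor has degree zero on the contracted curves over $U$, so it is zero
by negative definiteness. Therefore $X^w=X$.

By universality, $\cX^w=g_w^*\cX$ for a unique $g_w\colon S\to S$, and
\[
p\circ g_w=p,\qquad \psi_b(u,g_w(s))=w\psi_b(u,s).
\]
By $(*)$, $w\mapsto g_w$ is an action. It is faithful because no root
vanishes identically on $\psi_b$.

\smallskip
\emph{Step 4: the quotient.} Let $\gamma,\gamma'$ be arcs with
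$p\gamma=p\gamma'$ and with $\gamma$ not contained in $\Sigma$. Their
compositions with $\psi_b$ lift the same map, so they differ by a unique
element of $W_b$. This element is locally constant in $b$, so it defines
some $w\in W$. By $(*)$, $\gamma'=g_w\gamma$. Thus any component of the
germ $\{p(s)=p(s')\}\subset S\times S$ which is not contained in
$\Sigma\times S$ is the graph of some $g_w$. So $S/W\to p(S)$ is finite
and generically one-to-one, and it is the normalization.

\smallskip
\emph{Step 5: reflections.} Let $\alpha$ be a simple root at $b$ lying in
$E$. The zero set of $\alpha\circ\psi_b$ is a hypersurface through $(b,0)$
contained in $Q\times\Sigma$. So it equals $Q\times S_E$ for a union $S_E$
of divisorial components of $\Sigma$. This union is locally constant in
$(b,\alpha)$, and such pairs form a connected space since $E$ is
irreducible. So $S_E$ depends only on $E$.

On $Q\times S_E$ all simple roots in $E$ vanish, so $w_E\psi_b=\psi_b$
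there, for every $b\in B$. By $(*)$, $w_E$ fixes every arc in the
hypersurface $S_E$. So it is a reflection, and $S/W$ is smooth by
Chevalley's theorem.
\end{proof}

\section{Symplectic moduli}

\begin{definition}
A $K$-trivial variety $\oX$ is \emph{primitive symplectic} if
$h^1(\cO_{\oX})=0$ and $H^0(\oX^{\rm reg},\Omega^2)$ is spanned by a
symplectic form.
\end{definition}

The group $H^2(\oX,\Z)/{\rm tors}$ carries a pure Hodge structure and the
Beauville--Bogomolov--Fujiki form $q$, of signature $(3,b_2-3)$. In
dimension $2n$ one has the Fujiki relation
$\int\alpha^{2n}=c\,q(\alpha)^n$, see \cite[\S5]{BL}. We use $q$ to view
curve classes in $H^2$. We need the following known results.

\begin{theorem}\label{thm:known}
Let $\pi\colon X\to\oX$ be a terminalization of a primitive symplectic
variety.
\begin{enumerate}
\item \cite{Nam06,BL} Small deformations of $X$ are locally trivial,
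$\Q$-factorial and terminal. The period map identifies $\Def(X)$ with a
germ of the quadric $\{q=0\}\subset\bP H^2(X,\C)$. There is an orthogonal
decomposition $H^2(X,\Q)=\pi^*H^2(\oX,\Q)\oplus N$, where $N$ is negative
definite and spanned by the contracted curves.
\item \cite[Thm.~1]{Nam06}, \cite{Mar10}, \cite[Thm.~3.7]{LMP} The germ
$\Def(\oX)$ is smooth, and $\Def(X)\to\Def(\oX)$ is a finite Galois cover.
Its group $W(\oX)$ is the product of the folded Weyl groups of the
codimension two singular strata. It is trivial exactly when $\pi$ is
small.
\item \cite[Prop.~5.22]{BL}, \cite[\S2]{LMP} If $X\to X_1$ is a birational
contraction of one extremal ray $\R_{\ge0}\beta$, then the contracted
curves deform over the whole hypersurface $\beta^\perp\subset\Def(X)$.
\end{enumerate}
\end{theorem}

Let $\Sigma\subset\Def(X)$ be the analytic set where $\pi_s$ is not an
isomorphism. Local extensions exist over $\Def(X)$ as in
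Section~\ref{sec:analytic}. So for any ample class $a$ on $X$,
\begin{equation}\label{eq:positive}
a\cdot C>0\quad\text{for every curve $C$ contracted by $\pi_s$, with $s$
near $0$.}
\end{equation}
The classes in $H^2(\oX)$ extend over any small deformation of $\oX$, so
$[C]$ is a nonzero vector of $N$. It has type $(1,1)$ on $X_s$. Thus
$\Sigma$ lies in the union of the hypersurfaces $\beta^\perp$ with
$0\ne\beta\in N$. Also, $\Sigma$ is the set where $b_2(\oX_s)<b_2(X)$, so
it is the preimage of a subset of $\Def(\oX)$.

Outside $\Sigma$ the cover is unramified and $X_s=\oX_s$. So $W(\oX)$ acts
by monodromy on $H^2(X,\Z)/{\rm tors}$, fixing $\pi^*H^2(\oX)$. The period
map is equivariant, so this action is faithful. In other words,
$\Def(X)\to\Def(\oX)$ is the branched cover defined by the monodromy on
$H^2$. Since the quotient is smooth, $W(\oX)$ is generated by reflections
$r_\beta$ with $\beta\in N$.

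\begin{lemma}\label{lem:limit}
Let $\cX\to(C,0)$ be a flat projective morphism to a smooth curve, with
$\cX$ normal, $K_\cX\sim0$ and $(\cX,X_0)$ log canonical. Assume that the
other fibers are $\Q$-factorial terminal primitive symplectic varieties.
The following are equivalent.
\begin{enumerate}
\item $X_0$ is $K$-trivial.
\item After a finite base change, there is a holomorphic family of
symplectic forms $\omega_t$ on $X_t$, $0<|t|\ll1$, with
$q(\omega_t,\overline\omega_t)$ bounded away from $0$ and $\infty$.
\end{enumerate}
If they hold, then $X_0$ is primitive symplectic.
\end{lemma}

\begin{proof}
Let $\Omega$ generate the relative canonical bundle. Computing on a log
resolution gives $\int_{X_t}|\Omega_t|^2\asymp|\log|t||^d$, where $d+1$ is
the largest number of divisors of discrepancy $-1$ through a point, see
\cite{BJ}. The union of these divisors is connected by
\cite[Thm.~5.48]{KM98}. So $d=0$ if and only if $(\cX,X_0)$ is plt, which
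is equivalent to (1).

For any family of symplectic forms, write $\omega_t^n=g(t)\Omega_t$. By
the Fujiki relation,
\[
q(\omega_t,\overline\omega_t)^n\asymp|g(t)|^2\,|\log|t||^d.
\]
After a base change we can arrange that $g=1$, so (1) implies (2). If (2)
holds, then $g$ is bounded and decays more slowly than any positive power
of $|t|$. So it extends with $g(0)\ne0$, and $d=0$.

Assume (2), and let $\kappa$ be a Fubini--Study form on $\cX$. The squared
$L^2$ norm of $\omega_t$ is a constant times
$\int\omega_t\wedge\overline\omega_t\wedge\kappa^{2n-2}$, hence a constant
times $q(\omega_t,\overline\omega_t)q(\kappa)^{n-1}$. So it is bounded. By
the mean value inequality, $\omega_t$ is locally bounded near
$X_0^{\rm reg}$, and therefore extends to a closed form $\omega_0$ there.
It is nondegenerate since $\omega_0^n=g(0)\Omega_0$. Finally,
$h^1(\cO_{X_0})=0$, and $h^0(X_0^{\rm reg},\Omega^2)=h^2(\cO_{X_0})=1$
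because forms extend to a resolution \cite{GKKP}.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $\cF$ be a connected component of $\cK_{\Lambda,h}$ containing a
primitive symplectic variety. Then $\cF$ is smooth, all of its members are
primitive symplectic, and the general one is $\Q$-factorial and terminal.
For any member $(\oX,j)$ with terminalization $X$, one has
$\Def(\oX,j)=\Def(X,j)/W(\oX)$.
\end{proposition}

\begin{proof}
Let $(\oX,j)$ be a primitive symplectic member. The subspace
$\Def(\oX,j)$ of $\Def(\oX)$ is cut out by the images of $j(\Lambda)$ in
the line bundle $R^2f_*\cO$. These equations pull back to those of
$\Def(X,j)$. Taking invariants is exact, so the last formula holds.

The germ $\Def(X,j)$ is the section of the period quadric by
$j(\Lambda)^\perp$. It is smooth because $j(\Lambda)$ is hyperbolic, hence
nondegenerate. Since $N\subset j(\Lambda)^\perp$, the group $W(\oX)$ acts
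on it faithfully by reflections, and no hypersurface $\beta^\perp$ with
$0\ne\beta\in N$ contains it. So $\Def(\oX,j)$ is smooth, and its general
member is $\Q$-factorial, terminal and primitive symplectic.

Consider the irreducible component through $(\oX,j)$. Over a dense Zariski
open subset, the family is topologically locally trivial and has a
simultaneous resolution. There $b_2$ is constant, and being primitive
symplectic is a Zariski open condition. So the members over a dense
Zariski open set are $\Q$-factorial, terminal and primitive symplectic. By
Lemma~\ref{lem:limit}, all members are primitive symplectic. So
$\cK_{\Lambda,h}$ is smooth along this component, which is therefore
$\cF$.
\end{proof}

Thus $\cF=\cZ_{\Lambda,h}=\cF_{\Lambda,h}$, and the same holds for every
other small cone. So Theorem~\ref{thm:main} holds here without
normalization.

Let $\cF^\circ\subset\cF$ be the locus of $\Q$-factorial terminal members.
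Fix one of them, put $\bL=H^2(X,\Z)/{\rm tors}$, and regard $\Lambda$ as a
subgroup of $\bL_\Q$. Let $\Gamma\subset O(\bL)$ be the monodromy group of
$\cF^\circ$. Let $\bD_\Lambda$ be the component of
\[
\bP\{x\in\Lambda^\perp\otimes\C: q(x)=0,\ q(x,\overline x)>0\}
\]
which contains the period of $X$.

\begin{theorem}\label{thm:symp}
The group $\Gamma$ has finite index in the group of isometries of $\bL$
fixing $\Lambda$ pointwise. The period map identifies the coarse space of
$\cF_\Lambda$ with $\bD_\Lambda/\Gamma$.

There is a $\Gamma$-invariant set $R\subset\Lambda^\perp$ of negative
vectors such that the member $\oX_x$ with period $x$ has Weyl group
$W_x=\langle r_\beta:\beta\in R\cap x^\perp\rangle$. There are an
extension
\[
1\to G\to\tG\to\Gamma\to1
\]
and lifts of the $W_x$ to normal subgroups of the stabilizers $\tG_x$,
such that
\[
\cF_\Lambda\simeq[\bD_\Lambda:_W\tG].
\]
Here $G$ is the finite group of automorphisms of a general member acting
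trivially on $\bL$. The right side is the stack glued from the charts
$[U_x/W_x:\tG_x/W_x]$, for small $\tG_x$-invariant neighborhoods $U_x$ of
$x$. In particular, $\Aut(\oX_x,j)=\tG_x/W_x$.
\end{theorem}

\begin{proof}
The markings by $\bL$ obtained by parallel transport form a connected
$\Gamma$-cover of $\cF^\circ$. By Proposition~\ref{prop:smooth}, it
extends to a branched cover $\ocM\to\cF$ whose restriction to
$\Def(\oX,j)$ is a disjoint union of copies of $\Def(X,j)$. So $\ocM$ is a
separated connected analytic stack, with an \'etale period map to
$\bD_\Lambda$. Its stabilizers preserve periods, so they act trivially on
the charts. Hence its coarse space $\oM$ is a Hausdorff manifold and
$\oM\to\bD_\Lambda$ is a local isomorphism. The coarse space of $\cF$ is
$\oM/\Gamma$.

Let $\Gamma'$ be the group of all isometries of $\bL$ which fix $\Lambda$
pointwise and preserve $\bD_\Lambda$. By Theorem~\ref{thm:main}(4) and
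Borel's theorem \cite{Bor}, $\oM/\Gamma\to\bD_\Lambda/\Gamma'$ is a
morphism of separated algebraic spaces of finite type. We claim that it is
proper. It suffices to fill in a family over a punctured curve in
$\cF^\circ$ whose periods have a limit in $\bD_\Lambda/\Gamma'$.

After a finite base change, any family of polarized Calabi--Yau varieties
has a projective extension with $(\cX,X_0)$ log canonical and
$K_\cX\sim_\Q0$ over the curve \cite[Lem.~7]{KX}. Here $K_\cX$ is
equivalent to a vertical divisor, which must be a multiple of the reduced
fiber $X_0$. So $K_\cX\sim0$ near $X_0$. After a further base change, the
period map lifts to a holomorphic map from a disc to $\bD_\Lambda$, and
then to the cone over $\bD_\Lambda$. This gives condition (2) of
Lemma~\ref{lem:limit}, so $X_0$ is $K$-trivial. On a small
$\Q$-factorialization of $\cX$, the classes $j(\Lambda)$ extend. By
Lemma~\ref{lem:crepant} and Proposition~\ref{prop:flat}, the ample model
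of $j(h)$ is the required filling.

Let $\Gamma_0\subset\Gamma'$ be a torsion-free normal subgroup of finite
index. The map $\oM/(\Gamma\cap\Gamma_0)\to\bD_\Lambda/\Gamma_0$ is a
proper local isomorphism, so it is a finite covering. Hence
$\oM\to\bD_\Lambda$ is a covering. Since $\bD_\Lambda$ is contractible, it
is an isomorphism, and $\Gamma$ has finite index in $\Gamma'$.

Now $\ocM$ is a gerbe over $\bD_\Lambda$ with finite group $G$, and it is
trivial by contractibility. So $\bD_\Lambda$ is the universal cover of the
stack $[\ocM:\Gamma]$. Its fundamental group $\tG$ is an extension of
$\Gamma$ by $G$, and $[\ocM:\Gamma]=[\bD_\Lambda:\tG]$. The pullback of
$[\bD_\Lambda:\tG]\to\cF$ to $\Def(\oX_x,j)$ is the coarsening map
$[U_x:W_x]\to U_x/W_x$, where $W_x:=W(\oX_x)$. So
$\tG_x\to\Aut(\oX_x,j)$ is onto, and its kernel maps isomorphically to
$W_x\subset\Gamma$. This gives the lifts and the charts.

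Finally, for $x'$ near $x$, the group $W_{x'}$ is the stabilizer of $x'$
in $W_x$. So for a negative vector $\beta\in\Lambda^\perp$, the condition
$r_\beta\in W_x$ is open and closed on the connected divisor
$\beta^\perp\subset\bD_\Lambda$. Let $R$ be the set of primitive
$\beta\in\bL$ for which it holds.
\end{proof}

\begin{remark}
For hyperk\"ahler manifolds, \cite[Thm.~1.3]{Mar11} identifies $\Gamma$
with the pointwise stabilizer of $\Lambda$ in the full monodromy group.
For K3 surfaces, $G$ is trivial and $R$ is the set of roots of
$\Lambda^\perp$. We recover \cite[Thm.~5.5]{AE}, one connected component
at a time.
\end{remark}

\section{Quasipolarized moduli}\label{sec:qpol}

We stay in the symplectic setting. Fix a terminalization $X\to\oX$, with
$N$ and $\Sigma\subset\Def(X)$ as above.

\begin{definition}
A \emph{framed terminalization} is a terminalization $X'\to\oX$ with an
isomorphism $\Def(X')\to\Def(X)$ over $\Def(\oX)$. Let $\cA(\oX)$ be the
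finite set of lines $\Q\beta\subset N$ such that
$\beta^\perp\subset\Sigma$.
\end{definition}

Both covers are defined by the same monodromy, so the framings of $X'$
form a torsor over $W(\oX)$. A framing identifies $H^2(X')$ with $H^2(X)$,
compatibly with the periods and with $H^2(\oX)$. The classes positive on
the curves contracted by $X'\to\oX$ then form an open cone
$c(X')\subset N_\R$. It is the projection of the ample cone, and it is
rational polyhedral by the cone theorem.

\begin{proposition}\label{prop:chambers}
The map $X'\mapsto c(X')$ is a bijection from the framed terminalizations
to the chambers of the arrangement of hyperplanes
$\beta^\perp\subset N_\R$, $\Q\beta\in\cA(\oX)$.
\end{proposition}

\begin{proof}
We may assume $N\ne0$, so that $b_2(X)\ge4$. Let $\Q\beta\in\cA(\oX)$. At
a very general $s\in\beta^\perp\subset\Def(X)$, the only rational
$(1,1)$-classes are the multiples of $\beta$. So $X'_s$ contains a
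contracted curve with class in $\Q\beta$. By \eqref{eq:positive}, $c(X')$
does not meet $\beta^\perp$. By Theorem~\ref{thm:known}(3), each facet of
$c(X')$ lies in a hyperplane of the arrangement. So $c(X')$ is a chamber.

Suppose that $c(X')=c(X'')$. Then $X'$ and $X''$ have a common integral
ample class $a$. A very general point of $a^\perp\subset\Def(X)$ has
Picard rank one, so it is not in $\Sigma$. Choose a disc in $a^\perp$
which meets $\Sigma$ only at $0$. The deformations of $X'$ and $X''$ over
it are polarized by $a$ and isomorphic away from $0$. By
Lemma~\ref{lem:stack}, the isomorphism extends. It commutes with the maps
to $\oX$ and respects the identifications of $H^2$. So the two framed
terminalizations coincide.

For surjectivity, it suffices to cross any facet $\beta^\perp$ of $c(X')$.
Let $X'\to X_1$ be the corresponding contraction over $\oX$, so that
$H^2(X_1,\Q)=\beta^\perp$. If it is divisorial, then $W(X_1)$ is
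nontrivial and fixes $\beta^\perp$, so it contains $r_\beta$. It acts on
$\Def(X')$ over $\Def(\oX)$, and changing the framing by $r_\beta$ gives
the adjacent chamber. If it is small, let $X''$ be the flop, framed by
$\Def(X'')\simeq\Def(X_1)\simeq\Def(X')$. The chambers $c(X')$ and
$c(X'')$ share a facet, the ample cone of $X_1$ over $\oX$. They are
distinct by injectivity.
\end{proof}

Let $\cF^{\rm q}_{\Lambda,h}$ be the analytic stack of
$(\Lambda,h)$-quasipolarized varieties whose ample models lie in
$\cF_{\Lambda,h}$. A \emph{marking} of such an $(X,j)$ is an isometry
$H^2(X,\Z)/{\rm tors}\to\bL$ which, on a general small deformation, gives
a point of $\ocM$. The isomorphism classes of marked pairs form a possibly
non-separated manifold $\cM_{\Lambda,h}$, glued from the germs
$\Def(X,j)$.

Let $\cA$ be the set of negative rational lines
$\Q\beta\subset\Lambda^\perp$ such that no member of $\cF^\circ$ has its
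period on the divisor $\beta^\perp\subset\bD_\Lambda$.

\begin{theorem}\label{thm:qpol}
The period map $P\colon\cM_{\Lambda,h}\to\bD_\Lambda$ is \'etale,
surjective and generically one-to-one. The fiber $P^{-1}(x)$ is the set of
chambers of the finite arrangement
$\{\beta^\perp:\Q\beta\in\cA,\ \beta\perp x\}$. The group $W_x$ acts
freely on it, and the orbits correspond to the terminalizations of
$\oX_x$.

The set $\cA$ and the manifold $\cM_{\Lambda,h}$ are canonically
independent of the very irrational vector $h\in\cC_\Lambda$. So is the
stack $\cF^{\rm q}_{\Lambda,h}=[\cM_{\Lambda,h}:\tG]$.
\end{theorem}

\begin{proof}
We first check that the lines of $\cA$ orthogonal to $x$ are those of
$\cA(\oX_x)$. A line of $\cA(\oX_x)$ belongs to $\cA$, since the
complement of $\cF^\circ$ is closed analytic and
$\beta^\perp\subset\bD_\Lambda$ is irreducible. Conversely, let
$\Q\beta\in\cA$ be orthogonal to $x$. At a very general nearby point of
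$\beta^\perp\subset\bD_\Lambda$, the rational $(1,1)$-classes in
$\Lambda^\perp$ form the line $\Q\beta$. So every framed terminalization
has small deformations containing a contracted curve with class in
$\Q\beta$. By \eqref{eq:positive} and Proposition~\ref{prop:chambers},
$\beta^\perp$ meets no chamber of $\cA(\oX_x)$. Hence
$\Q\beta\in\cA(\oX_x)$.

Every point of $P^{-1}(x)$ comes from a framed terminalization of $\oX_x$,
and it determines the chamber. So Proposition~\ref{prop:chambers} gives
the first paragraph.

A chamber amounts to a choice of a positive ray in each line of $\cA$
orthogonal to $x$, namely the ray of the contracted curves on nearby
deformations. On the chart $\Def(X,j)$, the choice at a nearby point $x'$
is therefore the restriction of the choice at $x$. So $\cA$ determines the
manifold $\cM_{\Lambda,h}$ with its $\Gamma$-action.

The automorphism group of a point of $\ocM$ permutes the framed
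terminalizations without moving their chambers. So it lifts to each of
them. Hence the stack of marked quasipolarized pairs is
$\cM_{\Lambda,h}\times_{\bD_\Lambda}\ocM$. Dividing by $\Gamma$ gives
$\cF^{\rm q}_{\Lambda,h}=[\cM_{\Lambda,h}:\tG]$.

It remains to compare two vectors $h,h'$. Over a dense open subset of
$\cF_\Lambda$, the two universal families have $\Q$-factorial fibers
related by small birational maps. For both fibers, $H^2(-,\Q)$ is the
second cohomology of a common resolution modulo the same exceptional
divisors \cite[12.1.6]{KM92}. So the two variations of rational Hodge
structure are identified. This identifies $\Gamma$, $\ocM$, $\tG$,
$\bD_\Lambda$ and the space $\Lambda^\perp$ spanned by the periods and
their conjugates. It also identifies $q|_{\Lambda^\perp}$ up to a positive
scalar, since $\bD_\Lambda$ determines this form up to scale. So it
suffices to show that $\cF^\circ$ is the same for $h$ and $h'$.

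By Theorem~\ref{thm:main}(5), we may assume that the closures of the two
small cones share a rational point $l\in\cC_\Lambda$. At a given point of
$\cF_\Lambda$, let $\oX\to Y\leftarrow\oX'$ be the models of $h$, $l$ and
$h'$. Let $X$ and $X'$ be terminalizations of $\oX$ and $\oX'$. Both are
terminalizations of $Y$.

We claim that $X=\oX$ if and only if no line of $\cA(Y)$ is orthogonal to
$j(\Lambda)$. If $X=\oX$, then $j(h)$ is ample, so it is orthogonal to no
such line. If $X\ne\oX$, then $\cA(\oX)$ is a nonempty subset of $\cA(Y)$
orthogonal to $j(\Lambda)$. The same criterion holds for $X'$.

By Theorem~\ref{thm:main}(2), $\Def(X,j)$ and $\Def(X',j)$ have the same
image in $\Def(Y)$. Its preimage in $\Def(X)$ is the union of the
$W(Y)$-translates of the irreducible germ $\Def(X,j)$. So some framing of
$X'$ over $Y$ carries $\Def(X',j)$ onto $\Def(X,j)$. On each side,
$j(\Lambda_\Q)$ is the space of rational classes orthogonal to all periods
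in the germ. So this framing matches the two copies of $j(\Lambda_\Q)$,
and it preserves $\cA(Y)$. By the criterion, $X=\oX$ if and only if
$X'=\oX'$.
\end{proof}

\begin{remark}
The fiber $P^{-1}(x)$ is a torsor over $W_x$ exactly when $\oX_x$ has a
unique terminalization. This always holds for surfaces, which gives
\cite[Thm.~4.7]{AE}. It fails as soon as a terminalization admits a Mukai
flop over $\oX_x$.
\end{remark}

We leave three questions open. We do not know whether $\Def(\oX,j)$ is
itself smooth in Theorem~\ref{thm:weyl}. We have proved that the
quasipolarized stack is independent of $h$ only in the symplectic case.
Finally, we have not addressed the finiteness of the number of orbits of
small cones, which for K3 surfaces is \cite[Prop.~4.14]{AE}.

\end{document}
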